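\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Simplicity of the spectrum of random transfer operators]{On the simplicity of the Lyapunov spectrum of random transfer operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Lyapunov exponents of transfer operators drawn at random from a finite list. We prove that, for a generic tuple of smooth expanding maps of a compact manifold, every exceptional exponent of the Perron--Frobenius cocycle is simple. The same holds for the Ruelle operators of a generic tuple of H\"older potentials on a full shift. Both results rest on a simplicity criterion for non-invertible operators on Banach spaces.
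\end{abstract}

\maketitle

\section{Introduction: Definitions and statement of the results}

Fix $q\geq 2$, let $M:=\{1,\ldots,q\}^\Z$ and let $f:M\to M$ be the shift. A point $x\in M$ consists of its past $x^-=(x_n)_{n<0}$ and its future $x^+=(x_n)_{n\geq 0}$. We say that an ergodic $f$-invariant probability $\mu$ has \emph{product structure} if it has full support and is equivalent to the product $\mu^-\times\mu^+$ of the laws of $x^-$ and $x^+$. Examples are the Bernoulli and Markov measures of full support and the equilibrium states of H\"older functions on $M$.

Let $A_1,\ldots,A_q$ be bounded operators on a real Banach space $X$. For a finite word $u=u_0\cdots u_{n-1}$ and for $x\in M$, set
\[ A_u:=A_{u_{n-1}}\cdots A_{u_0},\qquad A^n_x:=A_{x_0\cdots x_{n-1}}. \]
The \emph{index of compactness} $\kappa$ is the almost sure exponential growth rate of the measure of non-compactness of $A^n_x$. The values of $\limsup_n\frac1n\log\|A^n_xv\|$ which exceed $\kappa$ are the \emph{exceptional Lyapunov exponents}. By the theorem of Froyland, Lloyd and Quas \cite[Theorem 17]{FLQ}, they form a finite or infinite decreasing sequence which is almost surely independent of $x$, and each such exponent $\lambda$ comes with a splitting into closed subspaces
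\[ X=E_x^{>\lambda}\oplus E_x^{\lambda}\oplus E_x^{<\lambda}. \]
The first two have finite dimension and are mapped by $A_{x_0}$ onto the corresponding spaces at $f(x)$. Their non-zero vectors grow at a rate larger than $\lambda$ and equal to $\lambda$, respectively. The third consists of all vectors of smaller rate. The projections depend continuously on $x$ on compact sets of measure arbitrarily close to $1$. The exponent is \emph{simple} if $\dim E^\lambda_x=1$.

Our aim is to prove simplicity for transfer operators. The tool is a criterion in terms of finite words. An operator has a \emph{gap at $k\geq 0$} if some circle $|z|=\rho>0$ misses its spectrum and the spectral projection associated with $|z|>\rho$ has rank $k$. A \emph{band} is a triple $(w,a,d)$, with $w$ a non-empty word, $a\geq 0$ and $d\geq 2$, such that $A_w$ has gaps at $a$ and at $k:=a+d$. Let $P'$ and $P$ be the two projections. Choose $e:\R^k\to X$ mapping $\R^a\times\{0\}$ onto $P'X$ and $\{0\}\times\R^d$ onto $(P-P')X$, define $\ell:X\to\R^k$ by $e\ell=P$, and set
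\[ \Theta_u:=\ell A_u e\in\R^{k\times k}. \]
We write $k\times k$ matrices in blocks according to $\R^k=\R^a\times\R^d$. Such a matrix $K$ is \emph{regular} if $K$ and $K_{11}$ are invertible. It then has the Schur complement
\[ S(K):=K_{22}-K_{21}K_{11}^{-1}K_{12}\in\GL_d(\R), \]
which is $K$ itself if $a=0$. We call the band \emph{degenerate} if some non-zero quadratic form on $\R^{d\times d}$ vanishes on the semigroup generated by $\{S(\Theta_u):\Theta_u\hbox{ is regular}\}$. This does not depend on the choice of $e$.

\medskip
\noindent\textbf{Theorem A.}
\textit{If $(A_1,\ldots,A_q)$ has no degenerate band, then, for every $\mu$ with product structure, all exceptional Lyapunov exponents are simple.}
\medskip

For invertible matrices, simplicity criteria are due to Guivarc'h and Raugi \cite{GR}, Gol'dsheid and Margulis \cite{GM}, Bonatti and Viana \cite{BonV}, and Avila and Viana \cite{AV07}. Theorem A contains the statement from \cite{GM} that Zariski density in $\GL_n(\R)$ implies simplicity, and the matrices $S(\Theta_u)$ are modelled on the homoclinic transition maps of \cite{BonV,AV07}. Here, however, the operators may have infinite dimensional kernels, the projective space is not compact, and no domination is assumed.

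We now turn to the main result. Let $N$ be a compact connected Riemannian manifold without boundary, of dimension $m\geq1$. Let $\EE$ be the space of $C^\infty$ maps $T:N\to N$ with $\|DT(v)\|>\|v\|$ for all $v\neq0$, endowed with the $C^\infty$ topology. A tuple $(T_1,\ldots,T_q)\in\EE^q$ defines the Perron--Frobenius operators
\[ \LL_jh(y):=\sum_{z:\,T_j(z)=y}\frac{h(z)}{|\det DT_j(z)|}. \]
They act on each space $C^r(N)$, and the index of compactness tends to $-\infty$ as $r\to\infty$. The top exponent is $0$. The other exceptional exponents are the successive rates in the decay of correlations along a typical random composition of the maps.

\medskip
\noindent\textbf{Theorem B.}
\textit{There exists a residual subset $\mathcal R\subset\EE^q$ such that the following holds for every $\mu$ with product structure.
\begin{enumerate}
\item For every tuple in $\mathcal R$ and every integer $r\geq1$, all exceptional Lyapunov exponents of the Perron--Frobenius cocycle on $C^r(N)$ are simple.
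\item If $N$ is the circle, then $\mathcal R$ contains a dense subset of $\EE^q$ on which the number of these exponents tends to infinity with $r$.
\end{enumerate}}
\medskip

Observe that two maps suffice. One map does not: J\'ez\'equel \cite{Je} recently showed that the resonances of a generic expanding map are simple, but a pair of non-real resonances is stable under perturbation and gives a multiple Lyapunov exponent. In the random case, Gonz\'alez-Tokman and Quas \cite{GQ} computed the whole spectrum for Blaschke products and found that every finite negative exponent has multiplicity two. By Theorem B, this is not typical. Crimmins \cite{Cr} proved stability of the spectrum under the hypothesis that the Oseledets splitting is uniformly hyperbolic. For linear equations over the stochastic Navier--Stokes flow, uniqueness of the projective stationary measure was obtained in \cite{LLL,PR}. To our knowledge, simplicity of the whole exceptional spectrum was not known for generic random expanding maps, even on the circle.

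The criterion also applies to relative Ruelle operators. Let $\Sigma:=\{1,\ldots,p\}^\N$ with $p\geq2$, and let $\vartheta\in(0,1)$. Let $\HH_\vartheta$ be the Banach space of real functions on $\Sigma$ whose oscillation on cylinders of length $n$ is $O(\vartheta^n)$. A potential $\varphi_j\in\HH_\vartheta$ defines the operator $\LL_jh(v):=\sum_{i=1}^pe^{\varphi_j(iv)}h(iv)$ on $\HH_\vartheta$.

\medskip
\noindent\textbf{Theorem C.}
\textit{For $(\varphi_1,\ldots,\varphi_q)$ in a residual subset of $\HH_\vartheta^q$ and for every $\mu$ with product structure, all exceptional Lyapunov exponents of the cocycle of Ruelle operators on $\HH_\vartheta$ are simple.}
\medskip

The starting point of this work is the article of Bessa and Stadlbauer \cite{BS}. They consider potentials depending continuously on the point of a general ergodic base. They approximate the Ruelle operators by finite dimensional cocycles which, below the simple top exponent, satisfy the dichotomy of Bochi and Viana \cite{BV} between a trivial spectrum and a dominated Oseledets splitting (for compact operators, see \cite{BC}). Our base is more special. In return, Theorems B and C concern the transfer operators themselves, only the maps or the potentials are perturbed, and all multiplicities are determined.

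The difficulty in Theorem B is that a perturbation of one map acts at every occurrence of its letter, and in particular it moves the spectral projections of $\LL_w$. The derivative of $\Theta_u$ is therefore a sum of distributions on $N$, indexed by infinitely many futures, and these might cancel. We separate them by regarding them as distributions in the point and in a parameter jointly. The wavefront set of each term is then conormal to the curves of constant itinerary for its future, and the curves for different futures can be made to move in different directions.

Section \ref{sec:A} contains the proof of Theorem A, and Section \ref{sec:C} derives Theorem C from it by an algebraic argument. The wavefront sets are studied in Section \ref{sec:WF}, and Theorem B is proved in Section \ref{sec:B}.

\section{The invariance principle and the proof of Theorem A}\label{sec:A}

We first collect some linear algebra. If $K$ is regular, then $S(K)^{-1}=(K^{-1})_{22}$. Hence, if $D$ is block lower triangular, $U$ is block upper triangular and both are invertible, then $DKU$ is regular and
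\begin{equation}\label{eq:schur}
S(DKU)=D_{22}\,S(K)\,U_{22}.
\end{equation}

\begin{lemma}\label{lem:poly}
Fix $a$ and $d$.
\begin{enumerate}
\item There is a family of polynomials, each in the entries of finitely many of the $\Theta_u$, such that a band $(w,a,d)$ is degenerate if and only if all of them vanish.
\item For any two words $u\neq u'$, this family contains a non-zero polynomial in the entries of $\Theta_u$ and $\Theta_{u'}$ alone.
\item Suppose that the operators depend real analytically on a parameter in an interval, and that $(w,a,d)$ is always a band. Then it is degenerate either for all parameters or for a set of parameters without accumulation points in the interval.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ be the dimension of the space of quadratic forms on $\R^{d\times d}$, and fix a basis. No non-zero form vanishes on a given set if and only if the set has $n$ elements at which the values of the basis have non-zero determinant. Take for these elements $n$ products of matrices $S(\Theta_u)$, clear the denominators in the determinant, and multiply by $\det\Theta_u\det(\Theta_u)_{11}$ for each word involved. This gives (1). Assertion (2) holds because $\GL_d(\R)$ contains a Zariski dense semigroup with two generators, and every invertible matrix is a Schur complement. In (3), the projections are analytic, so $e$ and $\ell$ can be chosen analytic near each parameter. By (1), the band is degenerate on a neighbourhood of each accumulation point of degenerate parameters. The set of these points is therefore open and closed.
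\end{proof}

\begin{lemma}\label{lem:quadric}
If $d\geq2$ and $\nu$ is a probability on $\mathbb P(\R^d)$, then some non-zero quadratic form on $\R^{d\times d}$ vanishes on $\{\gamma\in\GL_d(\R):\gamma_*\nu=\nu\}$.
\end{lemma}

\begin{proof}
If this group is compact modulo scalars, then it is conformal for some inner product. We take the form $\gamma\mapsto\langle\gamma v_1,\gamma v_2\rangle$, with $v_1,v_2\neq0$ orthogonal. Otherwise, by Furstenberg's lemma (see \cite[Lemma 3.2.1]{Zi}), $\nu$ is supported on the union of two hyperplanes $\ker\alpha_1$ and $\ker\alpha_2$. The support is invariant, so we may take $\gamma\mapsto\alpha_1(\gamma v)\alpha_2(\gamma v)$, with $[v]$ in the support.
\end{proof}

The link with the exponents is Ledrappier's invariance principle, which reads as follows for our base.

\begin{lemma}[\cite{Le}, see also \cite{AV10}]\label{lem:ledrappier}
Let $B:M\to\GL_d(\R)$ be a measurable function of $x^+$ with $\log\|B^{\pm1}\|$ integrable, and suppose that all its Lyapunov exponents are equal. Then every measurable family of probabilities on $\mathbb P(\R^d)$ with $B(x)_*\nu_x=\nu_{f(x)}$ is almost surely a function of $x^+$.
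\end{lemma}

For the rest of this section, $\mu$ has product structure and $\lambda$ is an exceptional exponent. Set $a:=\dim E^{>\lambda}_x$, $d:=\dim E^\lambda_x$ and $k:=a+d$, and write $E^{\geq\lambda}:=E^{>\lambda}\oplus E^\lambda$ and $E^{\leq\lambda}:=E^\lambda\oplus E^{<\lambda}$. Let $\Pi_x$ and $\Pi'_x$ be the projections onto $E^{\geq\lambda}_x$ and $E^{>\lambda}_x$ given by the splitting. We call $e:\R^k\to X$ and $\ell:X\to\R^k$ \emph{frames at $x$} if
\[ e(\R^k)=E_x^{\geq\lambda},\quad e(\R^a\times\{0\})=E^{>\lambda}_x,\quad \ker\ell=E_x^{<\lambda},\quad \ell^{-1}(\{0\}\times\R^d)=E_x^{\leq\lambda}. \]

Two standard facts will be used. The cocycle is bounded and its exponents on $E^{\geq\lambda}$ are finite. So the logarithm of its determinant on this bundle is integrable, hence so is the logarithm of the norm of its inverse, and the two-sided Oseledets theorem applies on $E^{\geq\lambda}$. Moreover, by the uniform boundedness principle and by Kingman's theorem for $f$ and $f^{-1}$, almost surely
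\begin{equation}\label{eq:slow}
\lim_{n\to\infty}\tfrac1n\log\|A^n_x|_{E^{<\lambda}}\|=\lim_{n\to\infty}\tfrac1n\log\|A^n_{f^{-n}(x)}|_{E^{<\lambda}}\|<\lambda.
\end{equation}

\begin{proposition}\label{prop:insertion}
For almost every $x$, there are frames $e,\ell$ at $x$ and probabilities $\nu^-,\nu^+$ on $\mathbb P(\R^d)$ such that, for every word $u$, the matrix $\ell A_ue$ is regular and
\[ S(\ell A_ue)_*\nu^-=\nu^+. \]
\end{proposition}

\begin{proof}
\emph{(1) Past and future.} The spaces $E_x^{<\lambda}$ and $E_x^{\leq\lambda}$ are defined by forward growth, so they depend only on $x^+$. We claim that, almost surely, $E_x^{\geq\lambda}$ is the set of all $v_0$ for which there are $v_1,v_2,\ldots$ with
\[ A_{x_{-n}}v_n=v_{n-1},\qquad\limsup_{n\to\infty}\tfrac1n\log\|v_n\|\leq-\lambda. \]
The vectors of $E^{\geq\lambda}_x$ have this property by the two-sided Oseledets theorem. Conversely, $(1-\Pi_x)v_0=A^n_{f^{-n}(x)}(1-\Pi_{f^{-n}(x)})v_n$. By recurrence, $\|\Pi_{f^{-n}(x)}\|$ is bounded along a subsequence, and there the right hand side tends to $0$ by (\ref{eq:slow}). This proves the claim. Applying it also to the preceding exponent, we see that $E_x^{\geq\lambda}$ and $E_x^{>\lambda}$ depend only on $x^-$.

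We may therefore choose measurable frames $e(x^-)$ and $\ell(x^+)$. By John's theorem, we can arrange that $e:\R^k\to X$ and $\ell^*:\R^k\to X^*$ distort norms by a factor which depends only on $k$. Such choices can be made locally continuously, and countably many local choices cover a set of full measure.

\emph{(2) Two finite dimensional cocycles.} Define $U$, $D$ and $K$ by
\[ A_{x_0}e(x^-)=e(f(x)^-)U(x),\quad \ell(f(x)^+)A_{x_0}=D(x)\ell(x^+),\quad K(x):=\ell(x^+)e(x^-). \]
Then $U$ is bounded, block upper triangular and a function of $f(x)^-$, and $D$ is bounded, block lower triangular and a function of $x^+$. The matrix $K(x)$ is regular, and $K(f(x))U(x)=D(x)K(x)$. By (\ref{eq:schur}),
\begin{equation}\label{eq:conj}
S(K(f(x)))\,U_{22}(x)=D_{22}(x)\,S(K(x)).
\end{equation}
The cocycle $U_{22}$ represents the action on $E^{\geq\lambda}/E^{>\lambda}$, so all its exponents equal $\lambda$. By recurrence, bounded cocycles which are measurably conjugate have the same exponents. So all exponents of $D_{22}$ equal $\lambda$ as well. As above, $\log\|U_{22}^{-1}\|$ and $\log\|D_{22}^{-1}\|$ are integrable.

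\emph{(3) Invariant measures.} Since $\mathbb P(\R^d)$ is compact, there is a measurable family of probabilities with $U_{22}(x)_*\nu^-_x=\nu^-_{f(x)}$ (see \cite[Theorem 1.5.10]{Ar}). By (\ref{eq:conj}), the family $\nu_x^+:=S(K(x))_*\nu_x^-$ is invariant under $D_{22}$. Lemma \ref{lem:ledrappier} shows that $\nu^+_x$ depends only on $x^+$. Applied to the inverse of $U_{22}$ over $f^{-1}$, it shows that $\nu^-_x$ depends only on $x^-$. Now
\[ \ell(f^n(x)^+)\,A^n_x\,e(x^-)=D(f^{n-1}(x))\cdots D(x)K(x). \]
So, for almost all $x$ and all $n$, this matrix is regular and its Schur complement sends $\nu^-(x^-)$ to $\nu^+(f^n(x)^+)$.

\emph{(4) Insertion of a word.} Let $u$ have length $n$, let $\mu^+(Z)=0$ and set $Z':=\{x^+:ux^+\in Z\}$. By invariance, the product set $\{x:x_{-n}\cdots x_{-1}=u,\ x^+\in Z'\}$ is $\mu$-null. Hence $\mu^+(Z')=0$, by product structure. It follows that the preimage of a $\mu$-null set under $(x^-,x^+)\mapsto(x^-,ux^+)$ is $\mu$-null. For almost every $x$ and all $u$, we may thus apply the conclusion of (3) at the point $(x^-,ux^+)$, and this is the assertion.
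\end{proof}

The next lemma is a closing argument. For the periodic approximation of the exceptional exponents themselves, see \cite{BD}.

\begin{lemma}\label{lem:closing}
For almost every $x$, there is $n\geq1$ such that $A^n_x$ has gaps at $a$ and $k$ whose projections satisfy $\|P'-\Pi'_x\|<1$ and $\|P-\Pi_x\|<1$.
\end{lemma}

\begin{proof}
By recurrence, $\Pi_{f^n(x)}\to\Pi_x$ and $\Pi'_{f^n(x)}\to\Pi'_x$ along a sequence of times $n$, to which we restrict. The operator $W:=\Pi_{f^n(x)}\Pi_x+(1-\Pi_{f^n(x)})(1-\Pi_x)$ tends to the identity. With $g:=A^n_x$, the operator $g_0:=W^{-1}g$ preserves $E_x^{\geq\lambda}$ and $E_x^{<\lambda}$. Let $\rho:=e^{n\beta}$, with $\beta$ strictly between $\lambda$ and the limit in (\ref{eq:slow}). For large $n$,
\[ \|(g_0|_{E_x^{\geq\lambda}})^{-1}\|\leq 1/(2\rho),\qquad\|g_0|_{E_x^{<\lambda}}\|\leq\rho/2. \]
Hence $\|(z-g_0)^{-1}\|\leq C/\rho$ on $|z|=\rho$, with $C$ independent of $n$. Since $z-g=W(z-g_0)+z(1-W)$, the operator $z-g$ is invertible on this circle and $(z-g)^{-1}=(z-g_0)^{-1}+o(1/\rho)$. Integration over the circle gives $\|P-\Pi_x\|\to0$. In particular, $P$ has rank $k$. If $a>0$, the same argument applies to $\Pi'_x$.
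\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $d\geq2$. Fix $x$, $e$, $\ell$, $\nu^\pm$ and $n$ as in Proposition \ref{prop:insertion} and Lemma \ref{lem:closing}, and put $w:=x_0\cdots x_{n-1}$ and $g:=A_w$. Then $(w,a,d)$ is a band, and we show that it is degenerate. Denote its maps by $e_0,\ell_0$, so that $P=e_0\ell_0$ and $\Theta_u=\ell_0A_ue_0$. The matrix $\Lambda:=\ell_0ge_0$ is block diagonal, and the gaps give
\begin{equation}\label{eq:gaps}
\|\Lambda_{22}^j\|\,\|\Lambda_{11}^{-j}\|\to0,\qquad\|g^j(1-P)\|\,\|\Lambda^{-j}\|\to0\qquad(j\to\infty).
\end{equation}
If two projections have distance less than $1$, each is injective on the range of the other. Hence $\ell_0e$ and $\ell e_0$ are regular, and we can write
\[ \ell_0e=\begin{pmatrix}I&0\\ *&I\end{pmatrix}U,\qquad \ell e_0=D\begin{pmatrix}I&*\\0&I\end{pmatrix}, \]
with $U$ block upper triangular, $D$ block lower triangular and both invertible. Put $U_j:=\Lambda^jU$ and $D_j:=D\Lambda^j$. Since $g^j=e_0\Lambda^j\ell_0+g^j(1-P)$, it follows from (\ref{eq:gaps}) that
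\[ e_j:=g^je\,U_j^{-1}\to e_0,\qquad\ell_j:=D_j^{-1}\ell g^j\to\ell_0. \]
Proposition \ref{prop:insertion} for the word $w^juw^j$, together with (\ref{eq:schur}), shows that $S(\ell_jA_ue_j)$ sends $((U_j)_{22})_*\nu^-$ to $((D_j)_{22}^{-1})_*\nu^+$. These two measures do not depend on $u$, and along a subsequence they converge to probabilities $\nu$ and $\nu'$. Hence $S(\Theta_u)_*\nu=\nu'$ whenever $\Theta_u$ is regular. The empty word gives $\nu'=\nu$. By Lemma \ref{lem:quadric}, the band is degenerate.
\end{proof}

\section{Zariski density and the proof of Theorem C}\label{sec:C}

We will have to change the Banach space, here and in the following sections. This is done by means of the following fact.

\begin{lemma}[{\cite[Lemma A.1]{BT}}]\label{lem:compare}
Let $X_1\subset X_2$ be a dense and continuous inclusion of Banach spaces, and let $g$ be bounded on both. Outside a disc about $0$ containing both essential spectra, the eigenvalues and the spectral projections of $g$ on the two spaces agree.
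\end{lemma}

Let $V_n$ be the space of functions of the first $n$ coordinates of $\Sigma$. If the weight $e^{\varphi_j}$ lies in $V_{n+1}$, then $\LL_j$ preserves $V_n$ and maps $V_{n'+1}$ to $V_{n'}$ for all $n'\geq n$.

\begin{lemma}\label{lem:zariski}
Let $n\geq2$ and $\varphi_1,\varphi_2\in V_{n+1}$. If the $2p^{n+1}$ values of $e^{\varphi_1}$ and $e^{\varphi_2}$ are algebraically independent over $\mathbb Q$, then $\LL_1$ and $\LL_2$ generate a Zariski dense semigroup in $\mathrm{End}(V_n)$.
\end{lemma}

\begin{proof}
The condition that no non-zero polynomial of a given degree vanishes on the semigroup says that one of certain determinants is non-zero. These determinants are integer polynomials in the weights. It therefore suffices to prove Zariski density for one choice of complex weights, with zeros allowed. Consider
\begin{align*}
Rh(v_1\cdots v_n)&:=h(v_nv_1\cdots v_{n-1}),\\
Kh(v_1\cdots v_n)&:=\textstyle\sum_i c(i,v)\,h(v_1\cdots v_{n-1}i).
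\end{align*}
Then $R$ is the Ruelle operator whose weight at $iv$ is $1$ if $i=v_n$ and $0$ otherwise, and $KR$ is the one with weight $c(i,v)$. The matrix $K$ is block diagonal, with arbitrary $p\times p$ blocks. Choose it with all $c(i,v)\neq0$ and with non-zero, multiplicatively independent eigenvalues.

The Zariski closure in $\GL(V_n\otimes\mathbb C)$ of the semigroup generated by $R$ and $KR$ is a group. It contains $K$, and hence the maximal torus through $K$. In an eigenbasis of $K$, its Lie algebra $\mathfrak g$ thus contains all diagonal matrices. So $\mathfrak g$ is spanned by matrix units, and it is closed under products. It contains everything that commutes with $K$, in particular $K$ itself and the multiplications by functions of $v_1$. It is also invariant under conjugation by $R$, which permutes the coordinates cyclically. Hence $\mathfrak g$ contains all multiplication operators. Multiplying $K$ by these on both sides, we obtain the matrix units of the standard basis which change only the last coordinate. Their conjugates by powers of $R$ generate the full matrix algebra.
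\end{proof}

\begin{proof}[Proof of Theorem C]
Fix $(w,a,d)$. The tuples for which this is a band form an open set $\mathcal U\subset\HH_\vartheta^q$. By Lemma \ref{lem:poly}, non-degeneracy is an open condition in $\mathcal U$. There are countably many triples, so by Theorem A it suffices to show that this condition is dense in $\mathcal U$. Let $\varphi\in\mathcal U$.

\emph{(1) Change of space.} The operator $\LL_w$ is a Ruelle operator for the $|w|$-th power of the shift. Its essential spectral radius on $\HH_\vartheta$ is therefore equal to $\vartheta^{|w|}$ times its leading eigenvalue (see \cite[Theorem 1.5]{Ba00}). Choose $\vartheta'>\vartheta$ so close to $\vartheta$ that the essential spectral radius on $\HH_{\vartheta'}$ still lies below the gap at $k$, and let $Y$ be the closure of $\HH_\vartheta$ in $\HH_{\vartheta'}$. By Lemma \ref{lem:compare}, for all tuples near $\varphi$ in $\HH_\vartheta^q$, the triple is also a band on $Y$, with the same matrices $\Theta_u$. The advantage of $Y$ is that $\bigcup_nV_n$ is dense in it.

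\emph{(2) Locally constant potentials.} Choose $n\geq2$ and $\tilde\varphi\in V_{n+1}^q$ satisfying the hypothesis of Lemma \ref{lem:zariski}, so close to $\varphi$ in $Y^q$ that the band persists on $Y$ along the segment from $\varphi$ to $\tilde\varphi$. Consider the operators of $\tilde\varphi$. The projection $P$ preserves $V_n$. If $h$ is locally constant, then $\LL_w^jPh=P\LL_w^jh\in V_n\cap PY$ for large $j$. As $\LL_w$ is bijective on both $PY$ and $V_n\cap PY$, we get $Ph\in V_n$. By density, $PY\subset V_n$.

Consequently $B\mapsto\ell Be$ maps $\mathrm{End}(V_n)$ onto $\R^{k\times k}$, and the $\Theta_u$ are Zariski dense in $\R^{k\times k}$ by Lemma \ref{lem:zariski}. The Schur complements of the regular ones are then Zariski dense in $\R^{d\times d}$, so the band is non-degenerate at $\tilde\varphi$.

\emph{(3) Return to $\varphi$.} By Lemma \ref{lem:poly}(3), the band is non-degenerate at all but finitely many points of the segment. The segment lies in $\HH_\vartheta^q$, so these points accumulate at $\varphi$ in the norm of $\HH_\vartheta^q$.
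\end{proof}

\section{Coresonant states and their wavefront sets}\label{sec:WF}

We now consider tuples in $\EE^q$. For a word $u$, let $T_u:=T_{u_{n-1}}\circ\cdots\circ T_{u_0}$, so that $\LL_u$ is the operator of $T_u$. Distributions are paired with functions through the volume. Thus $\psi\LL_u=\psi\circ T_u$ for every distribution $\psi$. Let $X_r$ be the space of $C^r$ functions of mean zero. We use the following known facts.

\begin{itemize}
\item[(F1)] For an expanding map, periodic points are dense, and every non-empty open set is mapped onto $N$ by some iterate.
\item[(F2)] For $r\geq1$, the norm of $\LL_u$ on $X_r$ decays exponentially in $|u|$, uniformly in $u$. This is the loss of memory of \cite{OSY} combined with the Lasota--Yorke inequality. The latter also shows that $\kappa\to-\infty$ as $r\to\infty$.
\item[(F3)] The essential spectral radius of $\LL_w$ on $C^r$ tends to $0$ as $r\to\infty$ \cite{Ru}. By Lemma \ref{lem:compare}, the eigenvalues outside it, called \emph{resonances}, and their projections do not depend on $r$. In particular, the generalized eigenfunctions are smooth.
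\item[(F4)] If the circle $|z|=\rho$ contains no resonance of $T_w$, then the same holds for nearby maps. The projection associated with $|z|>\rho$ has constant rank and varies continuously as an operator on $C^\infty$. Along a smooth family of maps, the resolvent $R(z):=(z-\LL_w)^{-1}$ is smooth in the following sense: for all $j,r$ there is $r'$ such that it is $C^j$ in the parameter as an operator from $C^{r'}$ to $C^r$, uniformly on the circle. Its derivative is $R(z)\,\delta\LL_w\,R(z)$. See \cite[Section 8]{GL}, \cite[Sections 2.5 and A.3]{Ba18} and \cite[Section 2.2]{Je}.
\end{itemize}

By a band of the tuple we mean a band on $X_r$ for some $r\geq1$. By (F3), it is then a band for all large $r$, with the same matrices $\Theta_u$. The components $e_1,\ldots,e_k$ of $e$ are smooth functions. We extend the components $\ell_1,\ldots,\ell_k$ of $\ell$ to distributions, the \emph{coresonant states}, by letting them vanish on the invariant density of $T_w$. With $\Lambda:=\Theta_w$ we then have
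\begin{equation}\label{eq:coresonant}
\ell\circ T_w=\Lambda\ell,
\end{equation}
and the eigenvalues of $\Lambda$ satisfy $0<|z|<1$. We write $\dd$ for the differential on $N$.

\begin{lemma}\label{lem:independent}
Let $h=(h_1,\ldots,h_k)$ be smooth near $y\in N$. If $\sum_ih_i\,\dd\ell_i$ is smooth near $y$, then $h(y)=0$.
\end{lemma}

\begin{proof}
Let $W_y\subset\R^k$ be the space of values $h(y)$ of all such germs. Since $T_w$ is a local diffeomorphism, (\ref{eq:coresonant}) gives $W_y=\Lambda^\top W_{T_w(y)}$. The set where $\dim W_y$ is maximal is open and forward invariant, so it equals $N$ by (F1). Thus $W$ is a smooth bundle, locally spanned by germs as above. Suppose that its rank $j$ is positive.

The periodic points of $\Lambda^\top$ in the Grassmannian have a common period $n$. Indeed, the Pl\"ucker vector of a periodic subspace is a sum of eigenvectors of $\bigwedge^j\Lambda^\top$ whose eigenvalues differ by factors which are roots of unity, and there are only finitely many ratios of eigenvalues. Hence $W_{T_w^n(y)}=W_y$ for all periodic $y$, and so for all $y$. By (F1) and continuity, $W_y$ is a constant, $\Lambda^\top$-invariant space $W$.

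A constant vector $c\in W$ is locally a combination of the spanning germs with smooth coefficients. So $\alpha:=\sum_ic_i\,\dd\ell_i$ is smooth on $N$. Take for $c$ an eigenvector of $\Lambda^\top$ in $W\otimes\mathbb C$. Then $T_w^*\alpha=z\alpha$ with $|z|<1$, whereas $\sup|T_w^*\alpha|\geq\sup|\alpha|$ by expansion. Therefore $\alpha=0$, and $\sum_ic_i\ell_i$ is constant. It then vanishes on $e_1,\ldots,e_k$, which contradicts $\ell e=I$.
\end{proof}

Now let $T^s$ be a smooth family of tuples, with $s$ in a ball $B\subset\R^m$ about $0$. All families are understood to be defined near the closure of $B$. A family $\eta^s$ of distributions on $N$ is \emph{smooth} if, for every $j$, it is $C^j$ in $s$ with values in the dual of some $C^r$. It defines a distribution $\eta$ on $N\times B$. We write covectors on $N\times B$ as $(y,s;\xi,\sigma)$ and call them \emph{vertical} if $\xi=0$. The wavefront set of a vector of distributions is the union of those of its components.

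Put $G_u(y,s):=(T^s_u(y),s)$. For a one-sided sequence $\omega$ of letters, let
\begin{equation}\label{eq:V}
V_\omega(y,s):=\sum_{n\geq0}\big(DT^s_{\omega_0\cdots\omega_n}(y)\big)^{-1}\,(\partial_sT^s_{\omega_n})\big(T^s_{\omega_0\cdots\omega_{n-1}}(y)\big).
\end{equation}
This is a linear map from $\R^m$ to the tangent space at $y$, and the series converges geometrically. By the chain rule, its partial sums are $(DT_u^s)^{-1}\partial_sT^s_u$, for the initial words $u$ of $\omega$. So $-V_\omega$ is the velocity of a point which keeps its itinerary along $\omega$ as $s$ varies. Set
\[ \Gamma_\omega:=\{(y,s;\xi,\xi\circ V_\omega(y,s)):\xi\neq0\}. \]
The chain rule also gives $G_u^*\Gamma_\omega=\Gamma_{u\omega}$.

We recall the test for wavefront sets with non-linear phases (see \cite[Proposition 1.3.2]{Du} or the proof of \cite[Theorem 8.2.4]{Ho}). Let $\mathcal K$ be a compact set of non-zero covectors disjoint from $\WF(\psi)$, and let the real function $\Phi$ range over a bounded subset of $C^\infty$. Then for every $j$ there are $C$ and $j'$ such that
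\begin{equation}\label{eq:test}
|\langle\psi,He^{-it\Phi}\rangle|\leq Ct^{-j}\|H\|_{C^{j'}}\qquad(t\geq1),
\end{equation}
whenever the differential of $\Phi$ lies in $\mathcal K$ on the support of $H$.

\begin{proposition}\label{prop:WF}
Let $w$ be a non-empty word, let $\Lambda(s)$ be a smooth family of invertible matrices, and let $\eta$ and $\psi$ be smooth families of vectors of distributions with
\[ \eta\circ G_w=\Lambda\eta+\psi. \]
If $\WF(\psi)$ contains no vertical covector, then
\[ \WF(\eta)\subset\Gamma_{w^\infty}\cup\bigcup_{n\geq0}(G_w^n)^*\WF(\psi). \]
\end{proposition}

\begin{proof}
Write $G:=G_w$.

\emph{(1) Inverse branches.} Cover $N$ by finitely many small geodesic balls $O$, with centres $z_O$, and fix a subordinate partition of unity. On $O\times B$, each inverse branch of $G^t$ has the form $(z,s)\mapsto(\tau(z,s),s)$. Fix $\theta_0<\theta<1$ with $\|(DT^s_w)^{-1}\|\leq\theta_0$. Then every derivative of $\tau$ is bounded, uniformly in $t$ and in the branch, and every derivative which involves $z$ is $O(\theta^t)$.

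This follows by induction on the order of the derivative. When $\tau$ is composed with one more branch, a covariant derivative of $\tau$ is multiplied by a linear map of norm at most $\theta_0$, and a polynomial in derivatives of lower order, with bounded coefficients, is added. If the derivative involves $z$, then so does a factor of each monomial. Hence the sizes satisfy $d_{t+1}\leq\theta_0d_t+C$ in general, and $d_{t+1}\leq\theta_0d_t+C\theta^t$ in the latter case.

\emph{(2) $\WF(\eta)$ contains no vertical covector.} Let $\chi\in C_c^\infty(N\times B)$, and let $\iota:N\to\R^m$ be smooth. As $\iota$ can be a chart near any given point, it suffices to find $\varepsilon>0$ such that
\[ J:=\langle\eta,\chi\,e^{-i(\xi\cdot\iota(y)+\sigma\cdot s)}\rangle \]
decays faster than any power of $|\sigma|$ in the cone $|\xi|\leq\varepsilon|\sigma|$. Let $n:=\lceil\log|\sigma|/|\log\theta|\rceil$, substitute
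\[ \eta=\Lambda^{-n}\,\eta\circ G^n-\sum_{t<n}\Lambda^{-t-1}\,\psi\circ G^t, \]
and change variables on each inverse branch. Then $J$ becomes a sum of at most $K^n$ terms. They have the form $\langle\psi,He^{-i\Phi}\rangle$ for the branches of depth $t<n$, and $\langle\eta,He^{-i\Phi}\rangle$ for those of depth $n$, where
\[ \Phi(z,s):=\xi\cdot\iota(\tau(z,s))+\sigma\cdot s. \]
The amplitude $H$ is the product of a power of $\Lambda^{-1}$, an element of the partition of unity, $\chi(\tau,s)$ and the Jacobian of $\tau$. By (1), $\|H\|_{C^j}\leq C_jK^n$, where $K$ can be chosen independent of $j$.

By (1), $\Phi/|\sigma|$ stays in a bounded subset of $C^\infty$, and its differential is within $C\varepsilon$ of the vertical unit covector $(0,\sigma/|\sigma|)$. For small $\varepsilon$, this differential therefore lies in a fixed compact set disjoint from $\WF(\psi)$. By (\ref{eq:test}), each term with $\psi$ is at most $C_jK^n|\sigma|^{-j}$, for every $j$.

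For a term with $\eta$, write $\Phi(z,s)=\Phi(z_O,s)+\Phi_1(z,s)$. Since $|\xi|\theta^n\leq1$, it follows from (1) that $\Phi_1$ and all its derivatives are uniformly bounded. The term equals
\[ \int e^{-i\Phi(z_O,s)}F(s)\,ds,\qquad F(s):=\langle\eta^s,(He^{-i\Phi_1})(\cdot,s)\rangle. \]
The function $F$ has compact support, and $\|F\|_{C^j}\leq C_jK^n$ because the family $\eta^s$ is smooth. The phase has gradient of size at least $|\sigma|/2$, and its derivatives are $O(|\sigma|)$. Integration by parts again gives the bound $C_jK^n|\sigma|^{-j}$.

Altogether, $|J|\leq C_jK^{2n}|\sigma|^{-j}$ for every $j$. As $K^{2n}$ is bounded by a fixed power of $|\sigma|$, the claim follows.

\emph{(3) Propagation.} Let $(y,s;\xi,\sigma)\in\WF(\eta)$ lie in none of the sets $(G^n)^*\WF(\psi)$. The equation gives $\WF(\eta)\subset G^*\WF(\eta)\cup\WF(\psi)$. So all forward images of this covector lie in $\WF(\eta)$. With $u=w^n$, the $n$-th image is
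\[ \big(T^s_u(y),s;\ \xi(DT^s_u)^{-1},\ \sigma-\xi(DT^s_u)^{-1}\partial_sT^s_u\big). \]
A subsequence converges to a covector $(y',s;0,\sigma-\xi V_{w^\infty}(y,s))$. Wavefront sets are closed away from the zero section, so (2) forces $\sigma=\xi V_{w^\infty}(y,s)$.
\end{proof}

It remains to separate the sets $\Gamma_\omega$. We call $y\in N$ \emph{free} for a tuple if the points $T_u(y)$, where $u$ runs through all finite words including the empty one, are pairwise distinct.

\begin{lemma}\label{lem:free}
For a residual set of tuples, the free points are dense in $N$. Moreover, let $y$ be free for a tuple $T$, let $\Omega$ be a closed set of one-sided sequences and let $\omega^*\notin\Omega$. Then there is a smooth family with $T^0=T$ such that, for all $\omega\in\Omega$, the fibres of $\Gamma_{\omega^*}$ and $\Gamma_\omega$ over $(y,0)$ are disjoint.
\end{lemma}

\begin{proof}
For given $y$ and $n$, the condition that the $T_u(y)$ with $|u|\leq n$ are distinct is open. It is dense by induction on $n$: if it holds for $n$, then perturbations supported near the points with $|u|=n$ keep all points with $|u|\leq n$ fixed and move those with $|u|=n+1$ independently. Letting $y$ run through a countable dense set proves the first assertion.

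For the second, choose an initial word $u^*$ of $\omega^*$ with which no element of $\Omega$ begins. Let $j$ be the next letter of $\omega^*$, and put $y^*:=T_{u^*}(y)$. Given $n>|u^*|$, choose a neighbourhood of $y^*$ which contains no point $T_u(y)$ with $|u|\leq n$ and $u\neq u^*$. Let $Z_1,\ldots,Z_m$ be vector fields of norm at most $1$ which are supported there and are orthonormal at $y^*$. Let $T_j^s$ be the time-one map of $\sum_is_iZ_i$ followed by $T_j$, and leave the other maps unchanged. By (\ref{eq:V}), as $n\to\infty$,
\[ \sup_{\omega\in\Omega}\|V_\omega(y,0)\|\to0,\qquad\|V_{\omega^*}(y,0)-(DT_{u^*}(y))^{-1}Z(y^*)\|\to0, \]
where $Z(y^*)$ is the isometry $s\mapsto\sum_is_iZ_i(y^*)$. For large $n$, the map $V_{\omega^*}(y,0)-V_\omega(y,0)$ is therefore invertible for all $\omega\in\Omega$. So no $\xi\neq0$ annihilates its range.
\end{proof}

\begin{remark}
The microlocal study of the resonant states of a fixed hyperbolic map is well established, see \cite{BT,FRS}. For a fixed expanding map it does not restrict the singular directions, because all directions are expanded. It is the parameter which makes the wavefront set small, and which makes it depend on the future.
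\end{remark}

\section{Proof of Theorem B}\label{sec:B}

Let $\mathcal R$ be the set of tuples without degenerate bands. By (F2), the exponent $0$ on $C^r(N)$ is simple, and the other exceptional exponents and their multiplicities are those on $X_r$. So assertion (1) holds on $\mathcal R$ by Theorem A, and we have to show that $\mathcal R$ is residual. For fixed $(w,a,d)$, the tuples for which this is a band form an open set by (F4), and non-degeneracy is an open condition by Lemma \ref{lem:poly}. It therefore suffices to prove the following.

\begin{proposition}\label{prop:dense}
There is no non-empty open set $\mathcal U\subset\EE^q$ on which $(w,a,d)$ is a degenerate band.
\end{proposition}

\begin{proof}
Suppose that $\mathcal U$ is such a set. After shrinking it, we may use the same circles for the gaps throughout $\mathcal U$. We may also take $e_j:=P'e_j^0$ for $j\leq a$ and $e_j:=(P-P')e_j^0$ for $j>a$, with fixed smooth functions $e^0_j$ of mean zero. Let $b$ be a letter different from the last letter of $w$.

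By Lemma \ref{lem:poly}(2), there is a non-zero polynomial $\Psi$ with $\Psi(\Theta_b,\Theta_{bb})=0$ on $\mathcal U$. Choose it of minimal degree. For $u\in\{b,bb\}$, let $c^u_{ij}$ be its partial derivative with respect to the entry $(\Theta_u)_{ij}$, evaluated at $(\Theta_b,\Theta_{bb})$. We will show that all $c^u_{ij}$ vanish at each tuple of $\mathcal U$ whose free points are dense. By Lemma \ref{lem:free} and continuity, they then vanish on $\mathcal U$. By minimality of the degree, $\Psi$ is constant, which is absurd.

\emph{(1) The first variation.} Let $Y$ be a smooth vector field on $N$. Precompose $T_b$ with the flow of $Y$, and denote the derivative at time $0$ by $\delta$. At every tuple of $\mathcal U$,
\begin{equation}\label{eq:relation}
\sum_{u\in\{b,bb\}}\sum_{i,j}c^u_{ij}\,(\delta\Theta_u)_{ij}=0.
\end{equation}
We have $\delta\LL_bh=-\LL_b\operatorname{div}(hY)$. Hence, for any word $u$, distribution $\psi$ and smooth function $h$,
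\begin{equation}\label{eq:variation}
\psi(\delta\LL_uh)=\sum\big\langle(\LL_{u'}h)\,\dd(\psi\circ T_{u''}),Y\big\rangle,
\end{equation}
where the sum runs over the decompositions $u=u'u''$ in which $u''$ begins with $b$. On functions of mean zero we have $e=Pe$, $\ell=\ell P$ and $\ell e=I$. Differentiation gives $\delta e=\delta P\,e+e(\ell\,\delta e)$ and $\delta\ell=\ell\,\delta P-(\ell\,\delta e)\ell$. Therefore
\begin{equation}\label{eq:dTheta}
\delta\Theta_u=\ell\,\delta\LL_u\,e+\ell\,\delta P\,\LL_ue+[\Theta_u,\ell\,\delta e]+\ell\LL_u\,\delta P\,e.
\end{equation}
By (F4), on functions of mean zero,
\[ \delta P=-\frac1{2\pi i}\oint R(z)\,\delta\LL_w\,R(z)\,dz, \]
with the integral over the circle of the gap at $k$. The same formula, with the other circle, holds for $\delta P'$. Moreover, $\ell R(z)=(z-\Lambda)^{-1}\ell$ and $R(z)e=e(z-\Lambda)^{-1}$.

It follows that each entry of the second and third terms in (\ref{eq:dTheta}) has the form $\sum_l\ell_l(\delta\LL_wh_l)$, with smooth functions $h_l$ which do not depend on $Y$. The entry $(i,j)$ of the fourth term is $-\sum_l\eta^{u,i}_{lj}(\delta\LL_we_l)$, where $\eta^{u,i}$ is the matrix of distributions
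\[ \eta^{u,i}:=\frac1{2\pi i}\oint(z-\Lambda)^{-1}\cdot\big(\ell_i\LL_uR(z)\big)\,dz. \]
Put $Q:=\frac1{2\pi i}\oint R(z)\,dz$, as an operator on $C^\infty(N)$. Since $R(z)\LL_w=zR(z)-1$ and the spectrum of $\Lambda$ lies outside the circle,
\begin{equation}\label{eq:eta}
\eta^{u,i}\circ T_w=\Lambda\eta^{u,i}+(\ell_i\LL_uQ)\,I.
\end{equation}
The distribution $\ell_i\LL_uQ$ differs from $\ell_i\circ T_u$ by a linear combination of $\ell_1,\ldots,\ell_k$ and a constant. The constant comes from the resonance $1$.

As $Y$ is arbitrary, (\ref{eq:relation}) and (\ref{eq:variation}) yield an identity between $1$-forms with distributional coefficients,
\begin{equation}\label{eq:identity}
\alpha_{bb}+\alpha_b+\alpha_0=0,
\end{equation}
in which
\[ \alpha_{bb}:=\sum_{i,j}c^{bb}_{ij}e_j\,\dd(\ell_i\circ T_{bb}),\qquad
\alpha_b:=\sum_{i,j}\big(c^b_{ij}e_j+c^{bb}_{ij}\LL_be_j\big)\,\dd(\ell_i\circ T_b). \]
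The remainder $\alpha_0$ is a finite sum of terms $h\,\dd(\psi\circ T_\pi)$. Here $h$ is smooth, $\pi$ is a non-empty suffix of $w$, and $\psi$ is one of the $\ell_i$ or an entry of one of the $\eta^{u,i}$.

\emph{(2) Wavefront sets.} Let $T^s$ be any smooth family in $\mathcal U$. By (F4), all functions and distributions above form smooth families, and (\ref{eq:identity}) holds on $N\times B$. Proposition \ref{prop:WF} and (\ref{eq:coresonant}) give $\WF(\ell)\subset\Gamma_{w^\infty}$. Hence
\[ \WF(\alpha_{bb})\subset\Gamma_{bbw^\infty},\qquad\WF(\alpha_b)\subset\Gamma_{bw^\infty}. \]
It also follows that $\WF(\ell_i\LL_uQ)\subset\Gamma_{uw^\infty}\cup\Gamma_{w^\infty}$, and this set contains no vertical covector. So Proposition \ref{prop:WF} applies to the columns of (\ref{eq:eta}). We obtain $\WF(\alpha_0)\subset\bigcup_{\omega\in\Omega_0}\Gamma_\omega$, where
\[ \Omega_0:=\{\pi w^\infty,\ \pi bw^\infty,\ \pi bbw^\infty:\ \pi\hbox{ is a non-empty suffix of a power of }w\}. \]
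The set $\Omega_0$ is closed, since its accumulation points are the shifts of $w^\infty$. By the choice of $b$, the sequence $bw^\infty$ is not periodic. So if a word $u$ ends with $b$, then $uw^\infty$ becomes periodic after exactly $|u|$ shifts, and this sequence determines $u$. As the words $\pi$ do not end with $b$, the sequences $bw^\infty$ and $bbw^\infty$ are distinct and do not belong to $\Omega_0$.

\emph{(3) Conclusion.} Let $T\in\mathcal U$ have dense free points, and let $y$ be one of them. Choose the family by Lemma \ref{lem:free}, with $\omega^*=bbw^\infty$ and $\Omega=\Omega_0\cup\{bw^\infty\}$, and with $B$ so small that it stays in $\mathcal U$. By (\ref{eq:identity}), $\WF(\alpha_{bb})$ is contained both in $\Gamma_{\omega^*}$ and in $\bigcup_{\omega\in\Omega}\Gamma_\omega$. Hence $\alpha_{bb}$ is smooth near $(y,0)$. Since the family is continuous in $s$, its member at $s=0$ is smooth near $y$. Transporting it by the local diffeomorphism $T_{bb}$ and using Lemma \ref{lem:independent}, we obtain
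\[ \sum_jc^{bb}_{ij}e_j(y)=0\quad\hbox{for all }i. \]
The free points are dense and the $e_j$ are linearly independent, so $c^{bb}=0$ at $T$. The same argument with $\omega^*=bw^\infty$ and $\Omega=\Omega_0\cup\{bbw^\infty\}$ applies to $\alpha_b$ and gives $c^b=0$ at $T$.
\end{proof}

It remains to prove assertion (2). The argument follows the method by which Bandtlow and Naud \cite{BN} obtain infinitely many resonances for a single map.

\begin{proof}[Proof of assertion (2)]
Let $N=\R/\Z$ and fix degrees $d_1,\ldots,d_q$, with $|d_j|\geq2$. Let $\mathcal A$ be the set of tuples of lifts $T_j(y)=d_jy+\psi_j(y)$ with $|T_j'|>1$ on $\R$, where $\psi_j$ is real on $\R$, $1$-periodic, holomorphic on $|\operatorname{Im}y|<1$ and continuous on the closed strip. With the supremum norm, $\mathcal A$ is a convex open subset of an affine Banach space. It is dense among the tuples in $\EE^q$ with these degrees.

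Along any segment $T^s$, $s\in[0,1]$, in $\mathcal A$, the inverse branches map a sufficiently thin strip about $\R$ into a thinner one. This remains true for $s$ in a connected complex neighbourhood of $[0,1]$. The operators thus form holomorphic families of compact operators on the Hardy space $\mathcal X$ of periodic functions on this strip (see \cite{BN}). By Lemma \ref{lem:compare}, for real $s$ the bands can be computed on the functions of mean zero in $\mathcal X$. So Lemma \ref{lem:poly}(3) applies along segments.

\emph{(1) Segments which almost lie in $\mathcal R$.} Suppose that $(w,a,d)$ is a band of $T\in\mathcal A$. By Proposition \ref{prop:dense}, a small convex $C^\infty$ neighbourhood of $T$ contains an element of $\mathcal A$ at which this band is non-degenerate. The same then holds at all but finitely many points of the segment which joins it to $T$. Hence the tuples at which $(w,a,d)$ is a degenerate band are nowhere dense in $\mathcal A$, and $\mathcal R\cap\mathcal A$ is residual in $\mathcal A$.

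Let $T^0\in\mathcal A$ be given, in the coordinate $z=e^{2\pi iy}$, by the Blaschke products
\[ z\mapsto z\Big(\frac{z+c}{1+cz}\Big)^{|d_j|-1},\qquad0<c<e^{-2\pi}, \]
followed by $y\mapsto-y$ if $d_j<0$. For $T\in\mathcal A$, put $T^s:=(1-s)T^0+sT$. For $s\in(0,1]$, the map $T\mapsto T^s$ is a homeomorphism onto an open subset of $\mathcal A$. So, for $T$ in a residual subset of $\mathcal A$, we have $T^s\in\mathcal R$ for all rational $s\in(0,1]$. Fix such a $T$. Every open interval of parameters on which a given triple is a band contains a rational point. By Lemma \ref{lem:poly}(3), $T^s\in\mathcal R$ for all but countably many $s\in[0,1]$.

\emph{(2) Finiteness of the exponents.} The sum of the $k$ largest exponents on $\mathcal X$, counted with multiplicity, is
\[ L_k(s)=\lim_{j\to\infty}2^{-j}\int\log\big\|{\textstyle\bigwedge^k}\LL_x^{2^j}(s)\big\|\,d\mu(x). \]
This is a decreasing limit of subharmonic functions of $s$. By \cite[Theorem 1]{GQ}, the exponents at $s=0$ are $0$ and, twice each, the positive integer multiples of $\int(|d_{x_0}|-1)\log c\,d\mu$. The reflection does not affect them, as it commutes with the Blaschke products. So $L_k(0)>-\infty$. Hence $L_k$ is finite outside a polar set, and polar sets meet $\R$ in sets of length zero. For almost every $s\in[0,1]$, we conclude that $T^s\in\mathcal R$ and that all $L_k(s)$ are finite.

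\emph{(3) Passage to $C^r$.} Fix such an $s$ and any $k$. There are $\lambda>-\infty$ and an invariant bundle $E^{\geq\lambda}\subset\mathcal X$ of finite dimension at least $k$. On its fibres, the norms of $\mathcal X$ and $C^r$ are equivalent, with a constant which depends measurably on $x$. By recurrence, its non-zero vectors also have growth rate at least $\lambda$ in $C^r$. As soon as $r$ is so large that $\kappa<\lambda$, there are therefore at least $k$ exceptional exponents on $C^r$, counted with multiplicity. They are simple, and hence distinct. Letting $s\to1$ and varying $T$, we obtain a dense set of tuples.
\end{proof}

\begin{remark}
The set $\mathcal R$ does not depend on $\mu$ or $r$, whereas the dense set in assertion (2) may depend on $\mu$. The proof does not show that the spectrum is infinite on a residual set, and it gives no lower bound for the gaps between the exponents. Theorem A is also available for Anosov maps acting on a common anisotropic space. In that setting, however, the $e_j$ are singular as well, and one would need a substitute for Lemma \ref{lem:independent}.
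\end{remark}

\end{document}
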